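\documentclass[letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\def\R{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Id}{Id}

\title{Optimal variance estimation in Gaussian mixtures with many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well can the common variance of a mixture of $k$ spherical Gaussians in $\R^d$ be estimated from $n$ observations, when the centers and weights are arbitrary? We study this question for $k$ and $n$ polynomial in $d$, with rates given up to factors $d^{o(1)}$. For every such $k$, consistent estimation becomes possible at $n=\sqrt k$. The minimax error is then $d^{-1/2}$ until $n=k$, equals $\sqrt{k/(nd)}$ until $n=kd$, and stays at $1/d$ until $n=k^2d$, where it starts to fall again. Beyond this point the rate is $d^{-1}(k^2d/n)^{1/2}$ for $k\ll d$ and $d^{-1}(k^2d/n)^{1/4}$ for $d\ll k\ll d^2$. For $k\ge d^2$ and $n\gg k^2d$ we prove upper and lower bounds which do not match.

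In the overcomplete case, the estimator localizes the data and searches for a rank deficiency among deconvolved moments of higher order. The lower bounds use a pair of priors on finite mixtures which have different variances, yet give the sample the same moments up to any prescribed degree.
\end{abstract}

\section{Introduction}
Suppose we observe a sample from the spherical Gaussian mixture
\begin{equation}\label{model}
X_i=\mu_{Z_i}+\sigma\xi_i,\qquad i=1,\dots,n,
\end{equation}
where the labels $Z_i\in[k]$ are i.i.d.\ with probabilities $w_1,\dots,w_k$, and the $\xi_i$ are i.i.d.\ $N(0,I_d)$ and independent of the labels. The mixing distribution $\nu=\sum_jw_j\delta_{\mu_j}$ and the variance $\sigma^2$ are unknown. The target is $\sigma^2$, and $\nu$ is a nuisance. The centers need not be separated or bounded, and the weights may be arbitrarily small.

Many procedures for mixtures need the variance as an input. Moment methods use it to remove the noise from empirical moments, criteria for choosing the number of clusters use it to scale the residual sum of squares, and denoisers use it to decide how far to shrink. It is hard to estimate because a cloud of nearby centers looks like additional noise. If $k\le d$, some direction is free of variation between centers, and the covariance matrix identifies $\sigma^2$. In the \emph{overcomplete} case $k>d$, there need be no such direction.

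We take a minimax point of view. Let $\mathcal G_k$ be the set of distributions on $\R^d$ with at most $k$ atoms, and fix the scale by assuming $\sigma^2\in[\frac12,1]$.

\begin{definition}
The minimax error $\varepsilon^*=\varepsilon^*(n,k,d)$ is the infimum of all $\varepsilon>0$ for which some (possibly randomized) estimator $\hat\sigma^2$ satisfies
\[
\sup_{\nu\in\mathcal G_k,\ \sigma^2\in[1/2,1]}P_{\nu,\sigma}\left\{|\hat\sigma^2-\sigma^2|>\varepsilon\right\}\le\frac14 .
\]
\end{definition}

Throughout, $\kappa,\theta>0$ are fixed and
\begin{equation}\label{regime}
k=\lceil d^\kappa\rceil,\qquad n\asymp d^\theta,\qquad d\to\infty .
\end{equation}
Our goal is the exponent of $d$ in $\varepsilon^*$.

\subsection{Related work}
In one dimension, Lindsay \cite{lindsay} estimates $\sigma^2$ by the smallest variance at which a deconvolved Hankel matrix becomes singular. Wu and Yang \cite{wuyang} proved that, for bounded centers, the error is $O(kn^{-1/(2k)})$, and that this is optimal for fixed $k$. The estimator can be applied to a one-dimensional projection of (\ref{model}), as in \cite{belkin}, but the guarantee is vacuous under (\ref{regime}). Sharp rates for the mixing distribution in high dimension were obtained by Doss, Wu, Yang and Zhou \cite{doss} for known variance, and recently by Bui \cite{bui} for an unknown common covariance. Both results are for fixed $k$ and bounded centers.

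Three estimators are in use when $k$ is large. For $k\le d$, Hsu and Kakade \cite{hsu} identify $\sigma^2$ with the smallest eigenvalue of the covariance matrix; the average of the trailing sample eigenvalues is the estimator of probabilistic PCA \cite{tipping}. This approach is unavailable for $k>d$, and Anandkumar, Ge and Janzamin \cite[Remark 1]{agj} assume that the variance is known in order to treat overcomplete mixtures. Acharya et al.\ \cite{acharya} use the smallest distance between two observations. Its accuracy is $d^{-1/2}$ up to a logarithm, and we know of no better guarantee for arbitrary overcomplete mixtures under (\ref{regime}). Finally, the residual variance of $k$-means is common in practice \cite{pelleg}.

On the side of lower bounds, Banks et al.\ \cite{banks} locate, within a constant factor, the threshold for detecting random centers when the variance is known and $n\asymp d$. A related question has arisen for diffusion models. Kadkhodaie et al.\ \cite{kadkhodaie} and Shen \cite{shen} estimate the noise level from one observation when the signal distribution is known, and Shen lists the case of a learned signal distribution as open. Model (\ref{model}) is a version of that question in which the distribution is finitely supported and is seen only through noisy data. To our knowledge, the minimax error in (\ref{model}) has not been determined for polynomially many components.

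\subsection{Main contributions}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
Sample size & Components & Minimax rate & Attained by\\ \hline
$\theta<\kappa/2$ & any $\kappa$ & $1$ & a constant\\ \hline
$\kappa/2<\theta\le\kappa$ & any $\kappa$ & $d^{-1/2}$ & closest pair\\ \hline
$\kappa<\theta\le\kappa+1$ & any $\kappa$ & $\sqrt{k/(nd)}$ & $k$-means residuals\\ \hline
$\kappa+1<\theta\le2\kappa+1$ & any $\kappa$ & $d^{-1}$ & $k$-means residuals\\ \hline
$\theta>2\kappa+1$ & $\kappa<1$ & $d^{-1}(k^2d/n)^{1/2}$ & trailing eigenvalues\\ \hline
$\theta>2\kappa+1$ & $1<\kappa<2$ & $d^{-1}(k^2d/n)^{1/4}$ & Section \ref{sec:method}\\ \hline
\end{tabular}
\caption{Minimax rates for $\sigma^2$, up to factors $d^{o(1)}$, when $k=\lceil d^\kappa\rceil$ and $n\asymp d^\theta$.}
\label{table}
\end{table}

\begin{theorem}\label{thm:main}
In each row of Table \ref{table}, $\varepsilon^*$ equals the stated rate times $d^{o(1)}$. If $\kappa\ge2$ and $\theta>2\kappa+1$, then
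\begin{equation}\label{gap}
d^{-1-o(1)}\left(\frac{k^2d}{n}\right)^{\frac14}\le\varepsilon^*\le d^{-1+o(1)}\left(\frac{k^2d}{n}\right)^{\frac1{2\lfloor\kappa\rfloor+2}} .
\end{equation}
\end{theorem}

The fourth row is a plateau. The model has about $kd$ parameters, yet increasing the sample size from $kd$ to $k^2d$ does not improve the exponent. For every $\kappa$, the plateau ends exactly at $\theta=2\kappa+1$. In particular, $k^2d^{1+o(1)}$ observations mark the threshold for reaching an error polynomially smaller than $1/d$.

The last two rows give the cost of overcompleteness. Up to $k^2d$ observations, the formulas for $k\ll d$ and $k\gg d$ are the same. With more observations, the dependence on the sample size changes from $n^{-1/2}$ to $n^{-1/4}$ as $\kappa$ crosses one.

The upper bounds in the first five rows come from existing estimators, and their analysis is short. The main work lies in the lower bounds and in the estimator for the overcomplete case. The exponent is left undetermined in the region covered by (\ref{gap}), on the line $\theta=\kappa/2$, and on the half-line $\kappa=1$, $\theta>3$.

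\subsection*{Notation}
We write $[k]=\{1,\dots,k\}$. The Euclidean norm of a vector or tensor is $|\cdot|$. For matrices, $\|\cdot\|_F$ and $\|\cdot\|_{op}$ are the Frobenius and operator norms. For random variables, $\|\cdot\|_t$ is the $L^t$ norm. We write $\gamma=N(0,I_d)$, and $d_{TV}$ is the total variation distance. The relation $A\lesssim B$ means $A\le CB$ for a constant $C$ not depending on $d$, $\nu$ or $\sigma$. All statements are for large $d$. An event holds \emph{with high probability} if its probability is $1-o(1)$ uniformly in $(\nu,\sigma)$.

\section{At most $k^2d$ observations}
This section establishes the first four rows of Table \ref{table}.

\subsection{Upper bound}
Let $\mathbf X$ be the $n\times d$ data matrix. For a partition $\pi$ of $[n]$ into exactly $k$ nonempty cells, let $P_\pi$ be the orthogonal projection of $\R^n$ onto the vectors which are constant on cells. Define
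\[
\hat\sigma^2_{\rm pair}=\min_{i<j}\frac{|X_i-X_j|^2}{2d},\qquad
\hat\sigma^2_{\rm km}=\min_\pi\frac{\|(I-P_\pi)\mathbf X\|_F^2}{(n-k)d}.
\]

\begin{proposition}\label{prop:simple}
The following hold with high probability.
\begin{enumerate}
\item[(i)] If $\theta>\kappa/2$, then $|\hat\sigma^2_{\rm pair}-\sigma^2|\lesssim\sqrt{(\log d)/d}$.
\item[(ii)] If $\theta>\kappa$, then $|\hat\sigma^2_{\rm km}-\sigma^2|\lesssim\sqrt{k\log d/(nd)}+(\log d)/d$.
\end{enumerate}
\end{proposition}

Part (ii) does not require $k$-means to recover the clusters. It is enough that no partition fits the data much better than the true one.

\subsection{Lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Fix $\eta>0$.
\begin{enumerate}
\item[(i)] If $\theta<\kappa/2$, then $\varepsilon^*\ge1/4$.
\item[(ii)] If $\theta>\kappa$, then $\varepsilon^*\ge d^{-\eta}\sqrt{k/(nd)}$.
\item[(iii)] For every $\theta$, we have $\varepsilon^*\ge d^{-1-\eta}\min\{1,(k^2d/n)^{1/2}\}$.
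\end{enumerate}
\end{proposition}

Since $\varepsilon^*$ is nonincreasing in $n$, letting $\theta\downarrow\kappa$ in (ii) gives $\varepsilon^*\ge d^{-1/2-o(1)}$ for all $\theta\le\kappa$. Propositions \ref{prop:simple} and \ref{prop:lower} therefore prove the first four rows.

Parts (ii) and (iii) use two priors with matching moments, a method developed in \cite{lns,cailow}. Wang et al.\ \cite{wang} disguised a change of variance by drawing a new mean for each observation from a bounded law with Gaussian moments. In (\ref{model}), each center is used many times, so the joint moments of observations sharing a center must be matched as well.

To do this, we assemble the mixture from independent \emph{blocks}. Each block has a bounded number of centers, which are linear combinations of a few random directions. The moments of a sample from a block depend on the overlaps between the coefficient vectors of different observations. The noise variance is determined instead by the length of these vectors. A convexity argument shows that any finite collection of moments of the overlaps can be matched at two different lengths (Lemma \ref{lem:match}). Part (ii) then holds even if the statistician is told which block produced each observation. In part (iii), each block is also masked by all the others, which gains a further factor $k$ in the sample size.

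\section{More than $k^2d$ observations}

\subsection{Methodology}\label{sec:method}
When $\kappa<1$, the centers span a small subspace of $\R^d$. We use the average of the trailing eigenvalues,
\[
\hat\sigma^2_{\rm pc}=\min_P\frac{\|\mathbf X(I-P)\|_F^2}{n(d-k)},
\]
where $P$ ranges over the orthogonal projections of rank $k$ on $\R^d$.

When $\kappa\ge1$, put $m=\lfloor\kappa\rfloor+1$. The centers may span $\R^d$, but their $m$th tensor powers span a small subspace of the symmetric tensors. Following Lindsay's principle \cite{lindsay}, we look for the smallest variance at which the deconvolved moments show this rank deficiency. We search only over subspaces spanned by $k$ tensor powers, a family with about $kd$ parameters. Distant centers would make the empirical moments too variable, so we first localize the data.

Split the sample into two halves. For the rest of this subsection, and in its analysis, $n$ denotes the size of each half. Put $L=\log n$, $r=7\sqrt L$ and $\rho=(12\log_2n+6)r$.

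\medskip\noindent\textbf{Step 1: rough centers.} This step uses the first half. Call a sequence $b_1,\dots,b_n\in\R^d$ \emph{stable} if it takes at most $k$ values and, for every $y\in\R^d$,
\[
\#\{i:\ |y-b_i|\ge r\ \text{ and }\ |X_i-y|\le|X_i-b_i|\}<d .
\]
Let $\hat c_1,\dots,\hat c_k$ list the values of a stable sequence, or be arbitrary if there is none. Stability is a semialgebraic condition, so the choice can be made measurably. Let $\tilde\sigma^2$ be $\hat\sigma^2_{\rm km}$ computed from the first half.

\medskip\noindent\textbf{Step 2: groups.} From now on, $X_1,\dots,X_n$ denotes the second half. Draw a uniformly random orthogonal decomposition $\R^d=E'\oplus E''$ with $\dim E''=p=\lfloor d/2\rfloor$. Write $x'$ and $x''$ for the components of $x$. Assign observation $i$ to a rough center $\hat c_{l_i}$ minimizing $|X_i'-\hat c_l'|$. The \emph{mass} of a rough center is the number of observations assigned to it.

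We now apply ball growing \cite{awerbuch}. For $g=1,2,\dots$, pick a remaining rough center $o_g$ of positive mass, and stop when there is none. Let $t\ge0$ be the least integer such that the remaining mass within distance $12r(t+1)$ of $o_g$ is at most twice that within distance $12rt$. The remaining centers in the smaller ball form group $g$, and all centers in the larger ball are then deleted. Let $\mathcal I$ be the set of $i$ for which $\hat c_{l_i}$ lies in a group, and call that group $g_i$. Identifying $E''$ with $\R^p$, set
\[
Y_i=(X_i-o_{g_i})''=y_i+\sigma\xi_i'',\qquad y_i=(\mu_{Z_i}-o_{g_i})'',\qquad i\in\mathcal I .
\]
The grouping makes no use of the noise vectors $\xi_i''$.

\medskip\noindent\textbf{Step 3: rank deficiency.} The space of symmetric tensors in $(\R^p)^{\otimes m}$ has dimension $D=\binom{p+m-1}{m}$. Let $\Id$ be the identity on this space. For an orthogonal projection $P$ on it, define the polynomials
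\[
q_P(y)=|Py^{\otimes m}|^2,\qquad q_{P,s}=e^{-s\Delta/2}q_P ,
\]
where $\Delta$ is the Laplacian and the exponential series terminates.

Let $\mathcal N$ be a $1/n$-net of the ball of radius $\rho$ in $\R^p$, with $|\mathcal N|\le(3\rho n)^p$. A \emph{candidate} $\mathcal C$ is a set of at most $k$ pairs $(g,z)\in[k]\times\mathcal N$. It determines the projections $P_g$ onto $\operatorname{span}\{z^{\otimes m}:(g,z)\in\mathcal C\}$. Write $[x]_\Lambda$ for $x$ clipped to $[-\Lambda,\Lambda]$. Put $\Lambda_0=L^{4m+1}\sqrt D$ and $\Lambda_1=L^{4m+1}\sqrt k$, and define
\[
S(s,\mathcal C)=\frac1{|\mathcal I|}\sum_{i\in\mathcal I}\Big([q_{\Id,s}(Y_i)]_{\Lambda_0}-[q_{P_{g_i},s}(Y_i)]_{\Lambda_1}\Big).
\]
Let $\mathcal S=\{s\in n^{-2}\mathbb Z:|s-\tilde\sigma^2|\le\frac12p^{-1/2}\}$ and $t_n=L^{4m+2}k\sqrt{d/n}$. The estimator is
\begin{equation}\label{estimator}
\hat\sigma^2=\min\left\{s\in\mathcal S:\ \min_{\mathcal C}S(s,\mathcal C)\le2t_n\right\},
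\end{equation}
with $\hat\sigma^2=\tilde\sigma^2$ if the set is empty.

\subsection{Upper bound}

\begin{proposition}\label{prop:pc}
If $\kappa<1$ and $\theta>1$, then $|\hat\sigma^2_{\rm pc}-\sigma^2|\lesssim k/\sqrt{nd}$ with high probability.
\end{proposition}

\begin{theorem}\label{thm:upper}
Suppose $\kappa\ge1$ and $\theta>2\kappa+1$, and let $m=\lfloor\kappa\rfloor+1$. With high probability, the estimator (\ref{estimator}) satisfies
\[
|\hat\sigma^2-\sigma^2|\lesssim\frac{(\log d)^5}{d}\left(\frac{k^2d}{n}\right)^{\frac1{2m}} .
\]
\end{theorem}

The rate comes from a simple balance. If $s$ falls short of $\sigma^2$ by $\delta$, then the mean of $S(s,\mathcal C)$ is at least of order $(\delta d)^m$ for every candidate. The fluctuations are at most $k\sqrt{d/n}$, up to logarithms, uniformly over the candidates.

\subsection{Lower bound}
For $\kappa<1$, Proposition \ref{prop:lower}(iii) already matches Proposition \ref{prop:pc}. For $\kappa>1$, a stronger bound holds.

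\begin{proposition}\label{prop:lower2}
Fix $\eta>0$. If $\kappa>1$, then $\varepsilon^*\ge d^{-1-\eta}\min\{1,(k^2d/n)^{1/4}\}$.
\end{proposition}

In the proof, each random direction of Section \ref{sec:lower} is replaced by a random orthonormal basis. Every realization of a block then has exactly the first three moments of $\gamma$, and the signal begins at degree four. The results of this section give the last two rows of Table \ref{table} and the bounds (\ref{gap}), which completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The mixtures constructed for Propositions \ref{prop:lower}(iii) and \ref{prop:lower2} have all their centers in the unit ball. The last three rows of Table \ref{table} therefore also hold for the bounded centers considered in \cite{doss}.
\end{remark}

\section{Discussion}
The main remaining question is the gap in (\ref{gap}), which is related to cubature. A positive cubature formula of degree $2m-1$ for $\gamma$ with $k$ nodes yields a mixture whose first $2m-1$ moments are those of a single Gaussian of larger variance. For $m=2$, orthonormal bases give formulas of the smallest possible order of size, and their random rotations are hard enough to detect. To match Theorem \ref{thm:upper} for $m\ge3$ by our method, one would need a comparably rich family of formulas with fewer than $d^m$ nodes. The small formulas we know of are algebraic \cite{kuperberg}, and we do not know whether such a family exists.

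Our upper bounds lose powers of $\log d$, whereas the lower bounds lose $d^\eta$ for arbitrary $\eta>0$. Identifying the logarithmic factors would require, among other things, a quantitative form of Lemma \ref{lem:match}.

Finally, the results are statistical. The estimators $\hat\sigma^2_{\rm pair}$ and $\hat\sigma^2_{\rm pc}$ run in polynomial time, but $\hat\sigma^2_{\rm km}$ and (\ref{estimator}) involve exhaustive search. We do not know whether their rates can be attained efficiently.

\begin{thebibliography}{99}
\bibitem{acharya} Acharya, J., Jafarpour, A., Orlitsky, A., and Suresh, A.~T. (2014). Near-optimal-sample estimators for spherical Gaussian mixtures. arXiv:1402.4746.
\bibitem{aida} Aida, S. and Stroock, D. (1994). Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities. \emph{Math. Res. Lett.} 1:75--86.
\bibitem{agj} Anandkumar, A., Ge, R., and Janzamin, M. (2014). Sample complexity analysis for learning overcomplete latent variable models through tensor methods. arXiv:1408.0553.
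\bibitem{awerbuch} Awerbuch, B. (1985). Complexity of network synchronization. \emph{J. ACM} 32:804--823.
\bibitem{banks} Banks, J., Moore, C., Vershynin, R., Verzelen, N., and Xu, J. (2018). Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. \emph{IEEE Trans. Inform. Theory} 64:4872--4894.
\bibitem{belkin} Belkin, M. and Sinha, K. (2009). Learning Gaussian mixtures with arbitrary separation. arXiv:0907.1054.
\bibitem{bui} Bui, Q.~D. (2026). Sharp dimension-dependent rates for Gaussian mixtures with an unknown common covariance. arXiv:2611.36146.
\bibitem{cailow} Cai, T.~T. and Low, M.~G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39:1012--1041.
\bibitem{doss} Doss, N., Wu, Y., Yang, P., and Zhou, H.~H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} 51:62--95.
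\bibitem{hsu} Hsu, D. and Kakade, S.~M. (2013). Learning mixtures of spherical Gaussians: moment methods and spectral decompositions. In \emph{Proc. ITCS}. arXiv:1206.5766.
\bibitem{janson} Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\bibitem{kadkhodaie} Kadkhodaie, Z., Pooladian, A.-A., Chewi, S., and Simoncelli, E. (2026). Blind denoising diffusion models and the blessings of dimensionality. arXiv:2602.09639.
\bibitem{kuperberg} Kuperberg, G. (2006). Numerical cubature using error-correcting codes. \emph{SIAM J. Numer. Anal.} 44:897--907.
\bibitem{laurent} Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28:1302--1338.
\bibitem{lns} Lepski, O., Nemirovski, A., and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113:221--253.
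\bibitem{lindsay} Lindsay, B.~G. (1989). Moment matrices: applications in mixtures. \emph{Ann. Statist.} 17:722--740.
\bibitem{meckes} Meckes, E.~S. (2019). \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press.
\bibitem{panchenko} Panchenko, D. (2010). On the Dovbysh--Sudakov representation result. \emph{Electron. Commun. Probab.} 15:330--338.
\bibitem{pelleg} Pelleg, D. and Moore, A. (2000). X-means: extending $K$-means with efficient estimation of the number of clusters. In \emph{Proc. ICML}.
\bibitem{shen} Shen, Z. (2026). A statistical theory for blind denoising: minimax estimation of the noise level from a single sample. arXiv:2609.33008.
\bibitem{tipping} Tipping, M.~E. and Bishop, C.~M. (1999). Probabilistic principal component analysis. \emph{J. R. Stat. Soc. Ser. B} 61:611--622.
\bibitem{vershynin} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
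\bibitem{wang} Wang, L., Brown, L.~D., Cai, T.~T., and Levine, M. (2008). Effect of mean on variance function estimation in nonparametric regression. \emph{Ann. Statist.} 36:646--664.
\bibitem{wuyang} Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48:1981--2007.
\end{thebibliography}

\appendix

\section{Upper bounds}
The standard facts (F1)--(F4) used in the proofs are stated in Appendix \ref{app:aux}.

\subsection{Proofs of Propositions \ref{prop:simple} and \ref{prop:pc}}
Write $\mathbf X=\mathbf M+\sigma\Xi$, where the rows of $\mathbf M$ are the $\mu_{Z_i}$. Concentration bounds are applied conditionally on the labels.

\begin{proof}[Proof of Proposition \ref{prop:simple}]
(i) Each $|X_i-X_j|^2/(2\sigma^2)$ is a possibly noncentral $\chi^2_d$ variable. By (F1) and a union bound, all of them exceed $d-C\sqrt{d\log d}$ with high probability. By Maclaurin's inequality, the probability that all labels are distinct is largest for equal weights. It is therefore at most $e^{-n(n-1)/(2k)}=o(1)$. For the first pair with equal labels, the variable is central, and so is at most $d+C\sqrt{d\log d}$ with high probability.

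(ii) We have $n\ge2k$. Choose a partition $\pi$ which refines the partition by labels. Then $\|(I-P_\pi)\mathbf X\|_F^2\sim\sigma^2\chi^2_{(n-k)d}$, which bounds $\hat\sigma^2_{\rm km}$ from above as required.

For an arbitrary $\pi$, put $b=\|(I-P_\pi)\mathbf M\|_F$ and write $\langle(I-P_\pi)\mathbf M,\Xi\rangle=bg_\pi$. Here $g_\pi$ is standard normal, or zero if $b=0$. Then
\[
\|(I-P_\pi)\mathbf X\|_F^2=b^2+2\sigma bg_\pi+\sigma^2\|(I-P_\pi)\Xi\|_F^2
\ge\sigma^2\left(\|\Xi\|_F^2-\|P_\pi\Xi\|_F^2-g_\pi^2\right).
\]
There are at most $k^n$ partitions, and $\|P_\pi\Xi\|_F^2\sim\chi^2_{kd}$. Apply (F1) with $x=2n\log k$ to the last two terms, and with $x=\log d$ to the first. With high probability, for all $\pi$, the bracket is at least $(n-k)d-C(\sqrt{knd\log d}+n\log d)$. Dividing by $(n-k)d$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pc}]
If the range of $P$ contains the centers, then $\|\mathbf X(I-P)\|_F^2\sim\sigma^2\chi^2_{n(d-k)}$. Since $k\to\infty$ and $k=o(d)$, this gives the bound from above.

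Let $\Pi$ be the projection onto the column space of $\mathbf M$, which has dimension at most $k$. For every $P$, we have $\langle\mathbf M(I-P),\Xi\rangle=\langle\mathbf M(I-P),\Pi\Xi\rangle$. Completing the square gives
\[
\|\mathbf X(I-P)\|_F^2\ge\sigma^2\left(\|\Xi\|_F^2-k\|\Xi\|_{op}^2-\|\Pi\Xi\|_F^2\right).
\]
By (F1), with high probability $\|\Xi\|_F^2\ge nd-k\sqrt{nd}$, $\|\Xi\|_{op}^2\le n+8\sqrt{nd}$ and $\|\Pi\Xi\|_F^2\le2kd$. The bracket is then at least $n(d-k)-11k\sqrt{nd}$.
\end{proof}

\subsection{Localization}
In the rest of this appendix, the assumptions of Theorem \ref{thm:upper} are in force. Thus $m\ge2$, $d^{m-1}\le k=o(d^m)$ and $n\ge k^2d$. Say that $\mu_j$ is \emph{covered} if $|\mu_j-\hat c_l|<r$ for some $l$.

\begin{lemma}\label{lem:cover}
With high probability, the uncovered centers have total weight at most $16kd/n$.
\end{lemma}

\begin{proof}
We first show that the true sequence $(\mu_{Z_i})$ is stable with high probability. If it is not, there are $y\in\R^d$ and a set $J$ of $d$ indices such that
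\[
2\sigma\langle\xi_i,y-\mu_{Z_i}\rangle\ge|y-\mu_{Z_i}|^2\ge r^2,\qquad i\in J .
\]
The vector $(y-\mu_{Z_i})_{i\in J}$ lies in a subspace of dimension at most $d+1$ which depends only on $J$ and the labels. Sum over $J$ and apply the Cauchy--Schwarz inequality. The projection of $(\xi_i)_{i\in J}$ onto that subspace then has squared norm at least $r^2d/4>12dL$. By (F1), this has probability at most $n^{-2d}$ for each of the at most $n^d$ sets $J$.

Now suppose the true sequence is stable, and let $(b_i)$ be the chosen stable sequence. Consider an index with $|b_i-\mu_{Z_i}|\ge r$. If $X_i$ is at least as close to $\mu_{Z_i}$ as to $b_i$, it is counted in the stability condition of $(b_i)$ with $y=\mu_{Z_i}$. Otherwise, it is counted in the stability condition of the true sequence with $y=b_i$. Each sequence takes at most $k$ values, so there are at most $2kd$ such indices. In particular, at most $2kd$ observations come from uncovered centers.

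By Chernoff's bound, a fixed set of components of weight above $16kd/n$ produces so few observations with probability at most $e^{-2kd}$. A union bound over the $2^k$ sets completes the proof.
\end{proof}

Call an index $i$ in the second half \emph{regular} if $\mu_{Z_i}$ is covered. Let $\mathcal F$ be generated by the first half, the decomposition $E'\oplus E''$, and the variables $(Z_i,\xi_i')$ of the second half. Given $\mathcal F$, the set $\mathcal I$ and the pairs $(g_i,y_i)$ are fixed, and the $\xi_i''$ are i.i.d.\ $N(0,I_p)$.

\begin{lemma}\label{lem:groups}
The following hold on an $\mathcal F$-measurable event of high probability.
\begin{enumerate}
\item[(a)] $|\mathcal I|\ge n/2$, and at most $32kd$ indices are irregular.
\item[(b)] For regular $i\in\mathcal I$ we have $|y_i|\le\rho$. Over these indices, $(g_i,y_i)$ takes at most $k$ values.
\item[(c)] $|\tilde\sigma^2-\sigma^2|\le\frac14p^{-1/2}$.
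\end{enumerate}
\end{lemma}

\begin{proof}
Each round of ball growing keeps at least half of the mass it deletes, so $|\mathcal I|\ge n/2$. The rest of (a) follows from Lemma \ref{lem:cover} and Chernoff's bound. Part (c) follows from Proposition \ref{prop:simple}(ii).

For (b), we use (F2), Gaussian tails and union bounds. With high probability, every difference $u=\mu_{Z_i}-\hat c_l$ satisfies $|u'|\ge|u|/2$ and $|\langle\xi_i',u'\rangle|\le r|u'|$. Let $i$ be regular and take $u=\mu_{Z_i}-\hat c_{l_i}$. Comparing $\hat c_{l_i}$ with a rough center within distance $r$ of $\mu_{Z_i}$ gives $|u'|^2-2r|u'|\le3r^2$. Hence $|u'|\le3r$ and $|u|\le6r$.

The mass can double at most $\log_2n$ times, so group $g$ lies within distance $12r\log_2n$ of $o_g$. This gives $|y_i|\le\rho$. Two regular observations with the same label are assigned to rough centers at most $12r$ apart, while distinct groups are more than $12r$ apart. Thus, for regular $i\in\mathcal I$, the label $Z_i$ determines $(g_i,y_i)$.
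\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{lemma}\label{lem:poly}
Let $Y=y+\sigma\xi$, where $\xi\sim N(0,I_p)$ and $|y|\le\rho$.
\begin{enumerate}
\item[(a)] If $|s-\sigma^2|\le p^{-1/2}$, then $\|q_{P,s}(Y)\|_2\lesssim\rho^{2m}\sqrt{\rank P}$.
\item[(b)] If $\delta=\sigma^2-s\ge0$, then
\[
E(q_{\Id,s}-q_{P,s})(Y)=E\big|(\Id-P)(y+\sqrt\delta\xi)^{\otimes m}\big|^2\ge m!\,\delta^m(D-\rank P).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $q(x)=\langle A,x^{\otimes t}\rangle$ with $A$ symmetric and $t\le2m$, write $\|q\|_*=|A|$. The Cauchy--Schwarz inequality gives $\|\Delta q\|_*\lesssim\sqrt p\,\|q\|_*$ and $\|y\cdot\nabla q\|_*\lesssim|y|\,\|q\|_*$. Orthogonality of Hermite polynomials gives
\[
E\big[(e^{-\sigma^2\Delta/2}q)(\sigma\xi)^2\big]=\sigma^{2t}\,t!\,\|q\|_*^2 .
\]
Symmetrizing a tensor does not increase its norm, so $\|q_P\|_*\le\|P\|_F=\sqrt{\rank P}$. Part (a) follows by expanding the last two exponentials in
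\[
q_{P,s}(y+x)=\big(e^{-\sigma^2\Delta/2}\,e^{y\cdot\nabla}\,e^{(\sigma^2-s)\Delta/2}q_P\big)(x).
\]

For (b), we have $Eq_{P,s}(Y)=(e^{\delta\Delta/2}q_P)(y)=Eq_P(y+\sqrt\delta\xi)$, which gives the equality. Let $(A_j)$ be an orthonormal basis of the range of $\Id-P$. The Hermite component of degree $m$ of $\langle A_j,(y+\sqrt\delta\xi)^{\otimes m}\rangle$ has squared norm $m!\,\delta^m$. Summing over $j$ gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Condition on $\mathcal F$ and work on the event of Lemma \ref{lem:groups}. Every $s\in\mathcal S$ then satisfies $|s-\sigma^2|\le p^{-1/2}$. Put
\[
\bar S(s,\mathcal C)=\frac1{|\mathcal I|}\sum_{i\in\mathcal I\ \rm regular}E(q_{\Id,s}-q_{P_{g_i},s})(Y_i).
\]
We claim that, with high probability,
\begin{equation}\label{dev}
\max_{s\in\mathcal S}\max_{\mathcal C}|S(s,\mathcal C)-\bar S(s,\mathcal C)|\le t_n .
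\end{equation}
Note that $D\le d^m\le k^2$, so both clipping levels are at most $L^{4m+1}k$. There are three errors to bound.

\emph{Fluctuation.} There are $O(n^2)$ values of $s$ and $\exp(O(kdL))$ candidates. The first clipped term does not involve $\mathcal C$. Apply Hoeffding's inequality and a union bound to the two terms separately. With high probability, uniformly in $(s,\mathcal C)$,
\[
|S-ES|\lesssim\Lambda_0\sqrt{L/n}+\Lambda_1\sqrt{kdL/n}=o(t_n).
\]

\emph{Irregular indices.} Their contribution to $ES$ is $O(L^{4m+1}k^2d/n)$. This is $o(t_n)$ because $n\ge k^2d$.

\emph{Clipping.} Let $W$ be one of the two polynomials at a regular index, and let $\Lambda$ be its clipping level. Since $\rho^{2m}\lesssim L^{3m}$, Lemma \ref{lem:poly}(a) and (F3) give $\|W\|_{2L}\le\Lambda/e$. Therefore $E|W-[W]_\Lambda|\le\Lambda(\|W\|_{2L}/\Lambda)^{2L}\le\Lambda/n^2=o(t_n)$. This proves (\ref{dev}).

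Let $s^*$ be the largest point of $n^{-2}\mathbb Z$ not exceeding $\sigma^2$. It belongs to $\mathcal S$. For each regular $i\in\mathcal I$, round $y_i$ to a nearest point $z_i\in\mathcal N$ by a fixed rule. By Lemma \ref{lem:groups}(b), the pairs $(g_i,z_i)$ form a candidate $\mathcal C^*$. For this candidate $(\Id-P_{g_i})z_i^{\otimes m}=0$. By Lemma \ref{lem:poly}(b), each term of $\bar S(s^*,\mathcal C^*)$ is at most
\[
E\big|(y_i+\sqrt{\sigma^2-s^*}\,\xi)^{\otimes m}-z_i^{\otimes m}\big|^2\lesssim\rho^{2m}d/n^2=o(t_n).
\]
Thus $S(s^*,\mathcal C^*)\le2t_n$, and $\hat\sigma^2\le s^*\le\sigma^2$.

Finally, put $\delta=\sigma^2-\hat\sigma^2$. By (\ref{dev}), some candidate has $\bar S(\hat\sigma^2,\mathcal C)\le3t_n$. At least half of $\mathcal I$ is regular, so Lemma \ref{lem:poly}(b) gives $\delta^m(D-k)\lesssim t_n$. Since $D-k\asymp d^m$ and $(4m+2)/m\le5$, the theorem follows.
\end{proof}

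\section{Lower bounds}
We use Le Cam's method in the following form. Suppose two priors on $(\nu,\sigma)$ have constant variances $s_0$ and $s_1$, and the induced laws of the sample are at total variation distance less than $1/2$. Then $\varepsilon^*\ge|s_0-s_1|/2$.

Fix an even integer $T\ge6$. Constants in this appendix may depend on $T$.

\subsection{Matching the moments}
A \emph{template of level} $b\in(0,1]$ is a finitely supported probability measure $\omega$ on finitely supported real sequences $c=(c_1,c_2,\dots)$ with $\sum_lc_l^2=b$. For sequences $c^1,\dots,c^T$ and a multi-index $\alpha\in\{0,1,\dots\}^T$ \emph{with at least two nonzero entries}, define the overlap
\[
p_\alpha=\sum_l\prod_{j=1}^T(c^j_l)^{\alpha_j}.
\]
Its degree is $\sum_j\alpha_j$, and $|p_\alpha|\le1$ by the Cauchy--Schwarz inequality. Let $M(\omega)$ be the finite vector of expectations of all products of overlaps of total degree at most $T$, when $c^1,\dots,c^T$ are i.i.d.\ from $\omega$.

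The first step of the next proof rests on a fact familiar from the Dovbysh--Sudakov representation \cite{panchenko}: in the limit, the off-diagonal entries of a Gram array do not determine its diagonal.

\begin{lemma}\label{lem:match}
There are finitely supported priors $\pi_0$ on templates of level $1/2$ and $\pi_1$ on templates of level $1$, depending only on $T$, such that $\int M\,d\pi_0=\int M\,d\pi_1$.
\end{lemma}

\begin{proof}
Let $\mathcal K_b$ be the convex hull of $\{M(\omega):\omega\text{ has level }b\}$. We must show that $\mathcal K_{1/2}$ and $\mathcal K_1$ intersect.

First, $\mathcal K_{b'}\subset\overline{\mathcal K_b}$ whenever $b'<b$. Given $\omega$ of level $b'$, choose $J$ coordinates which it does not use. Modify $c\sim\omega$ by placing $\sqrt{b-b'}$ in one of them, chosen uniformly and independently. The result is a template of level $b$. With probability at least $1-T^2/J$, the $T$ independent copies choose distinct coordinates. In that case no overlap changes, because each $\alpha$ has two nonzero entries. Letting $J\to\infty$ proves the inclusion.

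Second, $\mathcal K_{1/2}$ and $\mathcal K_1$ have the same affine hull. One inclusion follows from the first step. For the other, let $\ell$ be an affine function vanishing on $\mathcal K_{1/2}$. By the first step, it vanishes on $\mathcal K_b$ for all $b\le1/2$. Let $\omega$ have level $1$, and let $\omega_t$ be its image under $c\mapsto tc$. Then $\ell(M(\omega_t))$ is a polynomial in $t$ which vanishes for $0<t^2\le1/2$. It therefore vanishes at $t=1$.

It follows that a relative interior point of $\mathcal K_{1/2}$ is a relative interior point of $\overline{\mathcal K_1}$. A finite-dimensional convex set and its closure have the same relative interior, so this point lies in $\mathcal K_1$.
\end{proof}

We next turn templates into mixtures. Let $\lambda$ be a symmetric law on $\R$, with at most $T+2$ atoms, all of size $O(\sqrt d)$, whose even moments up to order $T$ are those of $|\xi|$ for $\xi\sim\gamma$. To obtain it, take the Gauss quadrature for $\chi^2_d$ with $T/2+1$ nodes and pass to square roots with a random sign. The nodes are $O(d)$, since they are the eigenvalues of a Laguerre Jacobi matrix of fixed size with entries $O(d)$. If $r\sim\lambda$ and $\vartheta$ is independent and uniform on the sphere, then $r\vartheta$ has the moments of $\gamma$ up to degree $T$.

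Let $h\in\{1,d\}$ and $a\in(0,\frac12]$. Let $\omega$ be a template of level $b\in\{\frac12,1\}$, and put $\zeta=ab$. Draw independent Haar matrices $U_1,U_2,\dots$ from $SO(d)$. Given these, the \emph{block} $B$ is the law of
\begin{equation}\label{block}
\sqrt{\zeta d}\;x+\sqrt{1-\zeta}\;\xi,\qquad x=\frac1{\sqrt{bd}}\sum_lc_lr_lU_le_i ,
\end{equation}
where $c\sim\omega$, $r_l\sim\lambda$, $i\sim\mathrm{Uniform}[h]$ and $\xi\sim\gamma$ are independent, and $e_i$ is a standard basis vector. We only use templates in the supports of $\pi_0$ and $\pi_1$. Thus $B$ is a Gaussian mixture with variance $1-\zeta$ and at most $C_Th$ components. Moreover $|x|\le C_T$, and $x$ has a symmetric law given the $U_l$.

For $\tau\in(0,1]$, a sample size $n\ge1$ and $j\in\{0,1\}$, define
\[
Q_j(a)=E\big[((1-\tau)\gamma+\tau B)^{\otimes n}\big],\qquad
\Phi_j(a)=\left\|\frac{dQ_j(a)}{d\gamma^{\otimes n}}\right\|^2_{L^2(\gamma^{\otimes n})},
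\]
where the expectation is over $\omega\sim\pi_j$ and the $U_l$. The Hermite components of a law are those of its density with respect to the standard Gaussian measure, graded by total degree.

\begin{lemma}\label{lem:hermite}
The component of degree $t$ of $Q_j(a)$ is $a^{t/2}$ times a function not depending on $a$. For $t\le T$, the components of $Q_0(a)$ and $Q_1(a)$ agree. For a fixed template, the components of $EB$ scale in the same way, and they vanish for $1\le t\le T$.
\end{lemma}

\begin{proof}
The Hermite moments of $B$ have the generating function
\[
G(u)=\int e^{\langle u,X\rangle-|u|^2/2}\,B(dX)=\int\frac1h\sum_{i\le h}\prod_l\psi_i(\sqrt a\,c_lU_l^\top u)\,\omega(dc),
\]
where $\psi_i(v)=\int e^{rv_i-|v|^2/2}\,\lambda(dr)$. The generating function of $Q_j(a)$ is $E\prod_{s\le n}(1-\tau+\tau G(u_s))$. Both depend on $a$ only through $\sqrt a\,u$, which proves the scaling claims.

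A monomial of degree at most $T$ involves at most $T$ of the $u_s$, and $G(0)=1$. It therefore suffices to compare $E\prod_{s\le T}G(u_s)$ up to degree $T$. For a fixed template, independence of the $U_l$ gives
\[
E\prod_{s\le T}G(u_s)=h^{-T}\sum_{i_1,\dots,i_T}\int\prod_l\Psi(c^1_l,\dots,c^T_l)\,d\omega^{\otimes T},
\qquad
\Psi(t_1,\dots,t_T)=E\prod_{s\le T}\psi_{i_s}(\sqrt a\,t_sU_1^\top u_s).
\]
The power series $\Psi$ does not depend on the template or on its level. We have $\Psi(0)=1$, and the coefficient of $t^\alpha$ is homogeneous of degree $\alpha_s$ in $u_s$. By the choice of $\lambda$, the restriction of $\Psi$ to the $s$th coordinate axis is $1+O(t_s^{T+1})$. Hence every monomial $t^\alpha$ of degree at most $T$ in $\log\Psi$ involves at least two variables.

Writing $A_\alpha$ for the coefficients of $\log\Psi$, we get $\prod_l\Psi=\exp(\sum_\alpha A_\alpha p_\alpha)$ up to degree $T$ in $u$. To this degree, the expectation is thus a fixed affine function of $M(\omega)$, and Lemma \ref{lem:match} applies. Setting $u_2=\dots=u_T=0$ makes all these $A_\alpha$ vanish, which gives the last claim.
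\end{proof}

\subsection{Bounding the second moment}

\begin{lemma}\label{lem:second}
There is $c_*>0$, depending only on $T$, such that $\Phi_0(a)+\Phi_1(a)\lesssim1$ in each of the following cases:
\begin{enumerate}
\item[(i)] $h=1$, $\tau=1$ and $n(ad)^2\le c_*d$;
\item[(ii)] $h=1$, $ad\le1$ and $n\tau^2(ad)^2\le c_*d$;
\item[(iii)] $h=d$, $ad\le1$ and $n\tau^2(ad)^4\le c_*d^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ and $B'$ be independent blocks drawn from the same prior. Put $f=dB/d\gamma-1$ and $f'=dB'/d\gamma-1$, and let $F=\langle f,f'\rangle_{L^2(\gamma)}$. Then $\Phi_j(a)=E(1+\tau^2F)^n$, and $1+\tau^2F\ge0$. We condition on the two templates, of which there are boundedly many.

Let $x,x'$ be as in (\ref{block}), and let $\Av$ denote the average over $(c,r,i)$ and $(c',r',i')$ with the Haar matrices fixed. Put
\[
R=\zeta d\in[ad/2,\,ad],\qquad v=\langle x,x'\rangle,\qquad A=|x|^2+|x'|^2 .
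\]
A Gaussian integral shows that the densities of $N(\sqrt R\,x,(1-\zeta)I)$ and $N(\sqrt R\,x',(1-\zeta)I)$ with respect to $\gamma$ have inner product
\[
(1-\zeta^2)^{-d/2}\exp\left(\frac{Rv-R^2A/(2d)}{1-\zeta^2}\right).
\]
By the symmetry of $x$, we obtain $1+F=\Av K$, where
\[
K=\cosh\left(\frac{Rv}{1-\zeta^2}\right)e^H,\qquad H=-\frac d2\log(1-\zeta^2)-\frac{R^2A}{2d(1-\zeta^2)} .
\]
In particular,
\begin{equation}\label{Kbound}
K\le\exp\{CR^2(v^2+1/d)\}.
\end{equation}
For fixed $(c,r,i,c',r',i')$, the vectors $x$ and $x'$ are independent, bounded and rotation invariant. By (F2), there is a constant $c_1>0$ with
\begin{equation}\label{subg}
Ee^{c_1dv^2}\le2 .
\end{equation}

\medskip\noindent\textbf{Cases (i) and (ii).} In both cases,
\[
(1+\tau^2F)^n\le\Av\exp\{Cn\tau^2R^2(v^2+1/d)\}.
\]
In case (i), this follows from (\ref{Kbound}) and Jensen's inequality. In case (ii), we have $R\le1$ and $|v|\lesssim1$, so (\ref{Kbound}) gives $K-1\le CR^2(v^2+1/d)$. We then use $1+z\le e^z$ and Jensen's inequality. For small $c_*$, the result follows from (\ref{subg}).

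\medskip\noindent\textbf{Case (iii).} It suffices to prove that
\begin{equation}\label{subexp}
\|F\|_t\lesssim R^4t/d^3,\qquad t\ge2 .
\end{equation}
Indeed, expanding the exponential then gives $Ee^{n\tau^2|F|}\le2$ for small $c_*$.

We begin with the mean $EF=\langle Ef,Ef'\rangle$. Consider the parameter $\bar a=\sqrt{c_2/d}$, with $c_2$ a small constant. At this parameter, (\ref{Kbound}) and (\ref{subg}), applied with two equal templates, give $\|Ef\|^2_{L^2(\gamma)}\lesssim1$. At the parameter $a\le1/d$, Lemma \ref{lem:hermite} then gives
\[
\|Ef\|^2_{L^2(\gamma)}\lesssim(a/\bar a)^6\lesssim R^4/d^3 .
\]
The same holds for $f'$, so $|EF|\lesssim R^4/d^3$.

We turn to the fluctuations. The $r_l$ are independent with mean zero and variance $d$, and $i$ is uniform on $[d]$. Hence $\Av xx^\top=I/d$ for every realization of the Haar matrices. It follows that $\Av v^2=1/d$ and $\Av A=2$. Therefore
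\[
F=\Av\Gamma(v,A),\qquad\Gamma(v,A)=K-1-\frac{R^2v^2}2-\frac{R^2(1-A)}{2d} .
\]
Since $R\le1$ and $|v|,A\lesssim1$, we have $|H|\lesssim R^2/d$. Differentiating gives
\begin{align*}
|\partial_v\Gamma|&=\left|\frac R{1-\zeta^2}\sinh\left(\frac{Rv}{1-\zeta^2}\right)e^H-R^2v\right|\lesssim R^4\left(|v|^3+\frac{|v|}d\right),\\
|\partial_A\Gamma|&=\frac{R^2}{2d}\left|\frac K{1-\zeta^2}-1\right|\lesssim R^4\left(\frac{v^2}d+\frac1{d^2}\right).
\end{align*}

Fix $(c,r,c',r')$. Put $W=(bd)^{-1/2}\sum_lc_lr_lU_l$, define $W'$ likewise, and let $V=W^\top W'$. These matrices have bounded operator norm. In Frobenius norm, they are $O(1)$-Lipschitz functions of boundedly many Haar matrices. The variable $F$ is an average, with fixed weights, of the variables
\[
F^\circ=\frac1{d^2}\sum_{i,j}\Gamma\left(V_{ij},\,|We_i|^2+|W'e_j|^2\right).
\]
Let $N=(\sum_{i,j}V_{ij}^6)^{1/2}$. Since $\|V\|_F\lesssim\sqrt d$, the gradient of $F^\circ$ in the variables $V_{ij}$ has norm $O(R^4d^{-2}(N+d^{-1/2}))$. Since $\sum_jV_{ij}^2\lesssim1$, its derivative in each variable $|We_i|^2$ is $O(R^4d^{-3})$. The same holds for $|W'e_j|^2$. By the chain rule, the gradient in the Haar matrices satisfies
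\[
|\nabla F^\circ|\lesssim R^4d^{-2}(N+d^{-1/2}).
\]

The entries of $V$ are bounded, so $N=\|(V_{ij}^3)\|_F$ is $O(1)$-Lipschitz. By (\ref{subg}), $EN^2\lesssim d^2\cdot d^{-3}$. Thus (F4) gives $\|N\|_t\lesssim\sqrt{t/d}$. A second application of (F4) gives
\[
\|F^\circ-EF^\circ\|_t\lesssim\sqrt{t/d}\cdot R^4d^{-2}\sqrt{t/d}=R^4t/d^3 .
\]
Averaging over $(c,r,c',r')$ and adding the bound on $EF$ proves (\ref{subexp}).
\end{proof}

\begin{lemma}\label{lem:tv}
Suppose $\bar a$ satisfies one of the conditions of Lemma \ref{lem:second}. Then for $a\le\bar a$,
\[
d_{TV}(Q_0(a),Q_1(a))\lesssim(a/\bar a)^{T/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hermite}, $\Phi_j(a)=\sum_ta^t\Phi_{j,t}$ with coefficients $\Phi_{j,t}\ge0$ not depending on $a$. The components of degree at most $T$ cancel in $Q_0(a)-Q_1(a)$. Bounding the $L^1$ norm by the $L^2$ norm gives
\[
d_{TV}(Q_0(a),Q_1(a))^2\le\sum_{t>T}a^t(\Phi_{0,t}+\Phi_{1,t})\le(a/\bar a)^T\big(\Phi_0(\bar a)+\Phi_1(\bar a)\big).\qedhere
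\]
\end{proof}

\subsection{Proofs of Propositions \ref{prop:lower} and \ref{prop:lower2}}

\begin{proof}[Proof of Proposition \ref{prop:lower}(i)]
Under the first prior, let $\nu=\delta_0$ and $\sigma^2=1$. Under the second, let $\sigma^2=\frac12$, let the weights be equal, and draw the centers independently from $N(0,\frac12I_d)$. Given that the labels are distinct, the sample under the second prior has law $\gamma^{\otimes n}$. The total variation distance is therefore at most $n^2/k=o(1)$.
\end{proof}

The remaining bounds share one construction. Choose $T$ so that $\eta T/4>\kappa$. Given $h$ and $\bar a$, to be specified, put
\[
a=d^{-\eta/2}\bar a,\qquad J=\lfloor k/(C_Th)\rfloor .
\]
Under hypothesis $j$, draw $J$ independent blocks with templates from $\pi_j$, and sample from $J^{-1}\sum_sB_s$. This mixture has at most $k$ components. Its variance is $1-a/2$ for $j=0$ and $1-a$ for $j=1$. If the two laws of the sample are at total variation distance $o(1)$, then $\varepsilon^*\ge a/4$. By the choice of $T$,
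\begin{equation}\label{small}
J(a/\bar a)^{T/2}=o(1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lower}(ii)]
Take $h=1$, and reveal which block produced each observation. This can only increase the total variation distance. Since $\theta>\kappa$, Chernoff's bound shows that with high probability every block produces at most $n'=\lceil2n/J\rceil$ observations. Given the block labels, the samples from different blocks are independent.

Apply Lemma \ref{lem:tv} in case (i), with sample size $n'$ and $\bar a=\sqrt{c_*/(n'd)}\asymp\sqrt{k/(nd)}$. Summing over the blocks and using (\ref{small}) shows that the distance is $o(1)$.
\end{proof}

\begin{proof}[Proof of Propositions \ref{prop:lower}(iii) and \ref{prop:lower2}]
Take $h=1$ for the former and $h=d$ for the latter. In both cases $J\to\infty$, and we will choose $\bar a\le1/d$.

Let $\Omega=\{z:|z|^2\le2d\}$. By (F1), $\gamma(\Omega^c)$ is exponentially small in $d$. The centers $y$ of a block are symmetrically distributed and satisfy $|y|^2\lesssim ad\le1$. Hence, for $z\in\Omega$,
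\[
\frac{dB}{d\gamma}(z)=\Av\,(1-\zeta)^{-d/2}\exp\left(-\frac{\zeta|z|^2+|y|^2}{2(1-\zeta)}\right)\cosh\left(\frac{\langle z,y\rangle}{1-\zeta}\right)\ge2c_0
\]
for a constant $c_0\in(0,\frac14]$. This holds for blocks of either level.

Pass from hypothesis $0$ to hypothesis $1$ by changing the prior of one block at a time. Consider the step which changes $B_s$, and condition on the other blocks. The sampling distribution can be written as
\[
J^{-1}B_s+c_0\gamma|_\Omega+\Upsilon ,
\]
where $\Upsilon$ is a nonnegative measure not depending on $B_s$. Let $\bar\Upsilon$ be its normalization, and put $\tau=1/(1+c_0J)$. The sampling distribution is within total variation distance $\gamma(\Omega^c)$ of
\[
(c_0+J^{-1})\big((1-\tau)\gamma+\tau B_s\big)+(1-c_0-J^{-1})\bar\Upsilon .
\]
A sample from this law is obtained from a sample from $(1-\tau)\gamma+\tau B_s$ by replacing each point, independently with probability $1-c_0-J^{-1}$, with a draw from $\bar\Upsilon$. This operation does not depend on $B_s$.

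Suppose $\bar a$ satisfies case (ii) or (iii) of Lemma \ref{lem:second}. By Lemma \ref{lem:tv}, one step then changes the law of the sample by at most $2n\gamma(\Omega^c)+C(a/\bar a)^{T/2}$ in total variation. By (\ref{small}), the sum over all $J$ steps is $o(1)$.

It remains to choose $\bar a$. Since $\tau\asymp h/k$, the two cases allow
\[
\bar a\asymp\frac1d\min\left\{1,\left(\frac{k^2d}n\right)^{1/2}\right\}\quad(h=1),\qquad
\bar a\asymp\frac1d\min\left\{1,\left(\frac{k^2d}n\right)^{1/4}\right\}\quad(h=d).
\]
These give the two claims. All centers satisfy $|y|^2\lesssim ad\le d^{-\eta/2}$, so they lie in the unit ball.
\end{proof}

\section{Auxiliary results}\label{app:aux}
In this appendix, $c$ and $C$ are universal positive constants.

\medskip\noindent\textbf{(F1) Gaussian concentration} \cite{laurent,vershynin}. If $W\sim\chi^2_q$ and $x>0$, then
\[
P\{W\ge q+2\sqrt{qx}+2x\}\le e^{-x},\qquad P\{W\le q-2\sqrt{qx}\}\le e^{-x}.
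\]
The second bound also holds for a noncentral $\chi^2_q$ variable, which is stochastically larger. An $n\times d$ standard Gaussian matrix has operator norm at most $\sqrt n+\sqrt d+x$ with probability at least $1-2e^{-cx^2}$.

\medskip\noindent\textbf{(F2) Concentration on the sphere} \cite{vershynin}. Let $\vartheta$ be uniform on the unit sphere of $\R^d$. Then $Ee^{cd\vartheta_1^2}\le2$. Its projection onto a fixed subspace of dimension at least $d/2$ has norm at least $1/2$ with probability at least $1-2e^{-cd}$.

\medskip\noindent\textbf{(F3) Hypercontractivity} \cite[Chapter 5]{janson}. If $W$ is a polynomial of degree at most $2m$ in a Gaussian vector, then $\|W\|_t\le t^m\|W\|_2$ for $t\ge2$.

\medskip\noindent\textbf{(F4) Concentration for Haar matrices.} Let $g$ be a Lipschitz function of finitely many independent Haar matrices in $SO(d)$, where $d\ge3$. Equip the product with the $\ell^2$ sum of the Frobenius metrics. Then
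\[
\|g-Eg\|_t\le C\sqrt{t/d}\;\big\||\nabla g|\big\|_t,\qquad t\ge2 .
\]
Indeed, $SO(d)$ satisfies a logarithmic Sobolev inequality with constant $O(1/d)$, and this inequality tensorizes \cite[Chapter 5]{meckes}. The moment bound is its consequence by \cite{aida}.

\end{document}
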